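\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{connecting}{Connecting Lemma}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\BB{\mathcal{B}}
\def\PP{\mathcal{P}}
\def\RR{\mathcal{R}}
\def\xis{\mathfrak{X}^1(M)}
\def\xisr{\mathfrak{X}^r(M)}

\begin{document}

\title[Mixing from one heteroclinic orbit]
{Topological mixing for generic $C^1$-flows from one heteroclinic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abdenur, Avila and Bochi that
non-trivial isolated transitive sets of $C^1$-generic flows are
topologically mixing. The proof starts from Hayashi's connecting lemma
and uses no homoclinic classes, horseshoes, inclination lemma or strong
stable manifolds. It shows that one orbit joining two suitable closed
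orbits, in either direction, is enough.
\end{abstract}

\maketitle

\section{Statement of the Results}

Let $M$ be a closed manifold of dimension $d\geq 3$. For an integer
$r\geq 1$, we write $\xisr$ for the Baire space of $C^r$ vector fields
on $M$, and $X^t$ for the flow of $X\in\xisr$. A property is
\emph{generic} if it holds on a \emph{residual} set, that is, on a set
containing a countable intersection of open dense sets.

Let $\Lambda$ be a compact $X$-invariant set. We call it
\emph{non-trivial} unless it is a point or a closed orbit, and
\emph{transitive} if one of its points has a future orbit dense in
$\Lambda$. A neighborhood of $\Lambda$ is \emph{isolating} if every
full orbit contained in it lies in $\Lambda$, and $\Lambda$ is
\emph{isolated} if it has such a neighborhood. Lastly, $\Lambda$ is
\emph{topologically mixing} if, whenever open sets $U,V\subset M$ meet
$\Lambda$, we have $X^t(U\cap\Lambda)\cap V\neq\varnothing$ for all
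large $t$.

Our purpose is to simplify the proof of the main theorem of \cite{AAB}:

\begin{thmA}
For every $X$ in a residual subset of $\xis$, all non-trivial isolated
transitive sets of $X$ are topologically mixing.
\end{thmA}

This covers non-trivial attractors and robustly transitive sets. In
particular, mixing is generic in any open set of transitive
$C^1$-flows.

The \emph{homoclinic class} of a hyperbolic closed orbit is the closure
of the set of transverse intersections of its stable and unstable
manifolds. Our first two lemmas also give the companion result of
\cite{AAB}, which is not needed here for Theorem~A:

\begin{thmB}
Let $r\geq 1$. For every $X$ in a residual subset of $\xisr$, all
non-trivial homoclinic classes of $X$ are topologically mixing.
\end{thmB}

The proof of Theorem~A in \cite{AAB} first identifies $\Lambda$ with a
relative homoclinic class. For this it quotes a theorem of Arnaud, a
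theorem of Bonatti and D\'{\i}az \cite{BD}, and an argument from
\cite{BDP}; see \cite[Lemma~3]{AAB}. The theory of homoclinic classes
then provides a dense family of closed orbits of one index, and
transition times between them are computed along strong stable and
unstable manifolds. Today the identification can also be drawn from the
deeper connecting lemma for pseudo-orbits \cite{BC}, as Abdenur and
Crovisier \cite{AC} do for diffeomorphisms. All the proofs we know pass
through it.

Two observations shorten the argument. First, by transitivity we may use
two closed orbits that \emph{each} meet both $U$ and $V$. Their roles
are then interchangeable, so a connection in one direction suffices. For
any two hyperbolic closed orbits, the dimensions allow a transverse
connection in at least one direction. Hence we need neither equal
indices nor cycles. Second, no transition time has to be computed. The
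two ends of a long piece of the connecting orbit approach a torus on
which the flow is minimal, and mixing follows by continuity.

The only deep result we quote is Hayashi's connecting lemma \cite{H}, in
the form given by Wen and Xia \cite{WX}; the earlier proofs depend on it
too. Otherwise Theorem~A needs only the local theory of hyperbolic
closed orbits \cite{PM}.

The idea of obtaining mixing from a connection between closed orbits of
incommensurable periods comes from \cite{AAB}, as does the time change
in Lemma~\ref{l.periods}. Steps 1--3 below are local versions of
familiar uses of the closing and connecting lemmas; compare
\cite{Pu,BD,CMP,GW} and, for singularities, \cite[\S3]{L}. We prove them
in full. Lemma~\ref{l.exit} is a case of the classical Butler--McGehee
lemma.

\section{The Proofs}

An \emph{arc} is a compact piece of orbit, oriented by time. The period
of a closed orbit $\gamma$ is $\Pi(\gamma)$. An orbit \emph{joins
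$\gamma$ to $\gamma'$} if it lies in $W^u(\gamma)\cap W^s(\gamma')$. We
recall that a hyperbolic closed orbit $\gamma$ is an isolated set, that
$\dim W^s(\gamma)+\dim W^u(\gamma)=d+1$, and that $\gamma$, its period
and compact parts of its invariant manifolds vary continuously with the
vector field (the latter in the $C^1$ sense).

Whenever $\Lambda$ is a non-trivial transitive set, $x\in\Lambda$
denotes a point with dense future orbit. It is neither singular nor
periodic. So $X^{-1}(x)$ is accumulated by this future orbit without
belonging to it, and therefore $\omega(x)=\Lambda$.

\begin{lemma}\label{l.mixing}
Let $\Lambda$ be a non-trivial transitive set, and let $\PP$ be a family
of closed orbits whose union is a dense subset of $\Lambda$. Suppose
that any two distinct members of $\PP$ have irrational period ratio and
are joined, in at least one direction, by an orbit in $\Lambda$. Then
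$\Lambda$ is topologically mixing.
\end{lemma}

\begin{proof}
Let $U$, $V$ be open sets meeting $\Lambda$. The set $O$ of points whose
orbit meets both $U$ and $V$ is open and contains $x$. So some
$\gamma\in\PP$ meets $O$, and some $\gamma'\in\PP$ meets the open set
$O\setminus\gamma\ni x$. Exchanging $\gamma$ and $\gamma'$ if necessary,
take $y\in\Lambda\cap W^u(\gamma)\cap W^s(\gamma')$.

Suppose that $X^{t_k}(U\cap\Lambda)\cap V=\varnothing$ for a sequence
$t_k\to+\infty$. Along a subsequence,
$$
\big(X^{-t_k/2}(y),\,X^{t_k/2}(y)\big)\longrightarrow
(p,p')\in\gamma\times\gamma'.
$$
On the torus $\gamma\times\gamma'$, the flow $X^s\times X^s$ is an
irrational linear flow, so all its orbits are dense. Hence there is $s$
with $X^s(p)\in U$ and $X^s(p')\in V$. For large $k$ the point
$X^{s-t_k/2}(y)$ lies in $U\cap\Lambda$, and its image
$X^{s+t_k/2}(y)$ under $X^{t_k}$ lies in $V$. This is a contradiction.
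\end{proof}

Since the boundary of an open set is closed and nowhere dense, we have
the following principle, which is our only source of residual sets:
\begin{itemize}
\item[$(*)$] \emph{Fix countably many open properties of vector fields.
A generic $X$ has each of these properties that holds for fields
arbitrarily close to $X$.}
\end{itemize}
To index the properties, fix a countable basis $\BB$ of $M$ that is
closed under finite unions. Every compact set has arbitrarily small
neighborhoods in $\BB$.

\begin{lemma}\label{l.periods}
For generic $X\in\xisr$, any two distinct hyperbolic closed orbits have
irrational period ratio.
\end{lemma}

\begin{proof}
Apply $(*)$ to the following open properties, where $G,G'\in\BB$ and
$c\in\Q$: there are hyperbolic closed orbits $\eta\subset G$ and
$\eta'\subset G'$ with $\Pi(\eta)\neq c\,\Pi(\eta')$.

Given distinct hyperbolic closed orbits $\gamma$, $\gamma'$ of $X$, take
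isolating neighborhoods $G,G'\in\BB$ for them, and a smooth function
$\psi$ equal to $1$ on $\gamma$ and to $0$ on $\gamma'$. Replacing $X$
by $(1+s\psi)X$ keeps both orbits hyperbolic and divides their period
ratio by $1+s$. For each $c$, the property thus holds for all small
$s\neq0$, and hence for $X$. The only candidates for $\eta$, $\eta'$ are
$\gamma$, $\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $H$ be the homoclinic class of $\gamma_0$, and let $\PP$ consist of
the hyperbolic closed orbits homoclinically related to $\gamma_0$. It is
classical that $H$ is transitive, that the union of $\PP$ is a dense
subset of $H$, and that any two members of $\PP$ are joined by an orbit
in $H$ (see \cite{N}, or the summary for diffeomorphisms in
\cite[\S2.1]{AC}). Apply Lemmas \ref{l.mixing} and~\ref{l.periods}.
\end{proof}

We turn to Theorem A. Here is the result of \cite{H,WX}; this
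formulation for flows is also recorded in \cite[\S3]{L}.

\begin{connecting}
Let $Z\in\xis$, let $\mathcal U$ be a neighborhood of $Z$, and let $z$
be neither singular nor periodic for $Z$. There are $L,\rho>1$ such that
the following holds for all small $\delta>0$. Let $\Delta$ be the
$\delta$-neighborhood of the arc $Z^{[-L,0]}(z)$, and let
$p,q\notin\Delta$. If the future orbit of $p$ and the past orbit of $q$
both meet $B(z,\delta/\rho)$, then some field in $\mathcal U$, equal to
$Z$ outside $\Delta$, has an arc from $p$ to $q$.
\end{connecting}

We need the new arc to stay near $\Lambda$. This can be arranged by
stopping the flow outside a neighborhood.

\begin{lemma}\label{l.connect}
Let $\Lambda$ be a compact invariant set of $X\in\xis$, let
$N\supset\Lambda$ be open, and let $q\in\Lambda$ and $A,F\subset M$.
Suppose that:
\begin{itemize}
\item[(i)] the endpoints of the arcs in $N$ that start in $A$ come
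arbitrarily close to every point of $\Lambda$;
\item[(ii)] $F$ is compact, contains $A\cup\{q\}$, and contains no point
$X^t(q)$ with $t<0$.
\end{itemize}
Then there are fields $Y$ arbitrarily $C^1$-close to $X$, equal to $X$
near $F$, that have an arc in $N$ from a point of $A$ to $q$.
\end{lemma}

\begin{proof}
Take a smooth $\phi\geq0$ that is positive exactly on $N$ and equals $1$
near $\Lambda$. The fields $X$ and $Z=\phi X$ have the same arcs in $N$
and the same flow on $\Lambda$. By (ii), the point $z=X^{-1}(q)$ is
neither singular nor periodic, so the Connecting Lemma applies to $Z$ at
$z$. For small $\delta$, the closure of $\Delta$ misses $F$ and lies in
$\{\phi=1\}$. The past orbit of $q$ contains $z$, and by (i) the future
$Z$-orbit of some $p\in A\cap N$ meets $B(z,\delta/\rho)$.

We obtain an arbitrarily $C^1$-small field $P$, vanishing outside
$\Delta$, such that $Z+P=\phi\,(X+P)$ has an arc from $p$ to $q$. This
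arc stays in $N$, because all points outside $N$ are singularities of
$Z+P$. It is therefore an arc of $Y=X+P$.
\end{proof}

The next lemma supplies the points $q$.

\begin{lemma}\label{l.exit}
If $\gamma$ is a hyperbolic closed orbit in a non-trivial transitive set
$\Lambda$, then $W^s(\gamma)$ and $W^u(\gamma)$ both meet
$\Lambda\setminus\gamma$.
\end{lemma}

\begin{proof}
Let $K\not\ni x$ be a compact isolating neighborhood of $\gamma$. The
future orbit of $x$ keeps leaving $K$ and comes arbitrarily close to
$\gamma$. So it contains arbitrarily long arcs in $K$ with both ends on
$\partial K$. A limit of their initial points lies in
$\Lambda\cap\partial K$ and has its future orbit in $K$, hence belongs
to $W^s(\gamma)$. Their final points give a point of $W^u(\gamma)$ in
the same way.
\end{proof}

We also use two elementary perturbations, familiar from the proof of the
Kupka--Smale theorem \cite[Chapter~3]{PM}. Each is arbitrarily
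$C^1$-small and preserves the orbits involved. A closed orbit can be
made hyperbolic. And if an orbit joins distinct hyperbolic closed orbits
$\gamma$ and $\gamma'$, with
$\dim W^u(\gamma)+\dim W^s(\gamma')\geq d+1$, then these manifolds can
be made transverse along it.\footnote{One formula gives both. Take $C^2$
coordinates $(t,v)\in[0,\tau]\times\R^{d-1}$ on a small box that meets
the closure of the orbit only in the axis $v=0$, with the field equal to
$\partial_t$ on the axis. Let $\Phi(t)$ be the linearized holonomy from
level $0$ to level $t$. Let $\beta$ be a bump function on $(0,\tau)$
with integral $1$, let $\chi$ be a bump function equal to $1$ near
$v=0$, and let $E$ be a matrix. Adding the field
$s\beta(t)\chi(v)\,(0,\Phi(t)E\Phi(t)^{-1}v)$ replaces $\Phi(\tau)$ by
$\Phi(\tau)e^{sE}$. For a closed orbit, $E=I$ multiplies all multipliers
by $e^s$. For a joining orbit, let $S^u,S^s\subset\R^{d-1}$ be the
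tangent spaces of the two manifolds within level $0$. Their dimensions
add up to at least $d-1$, so some rotation $e^E$ satisfies
$e^ES^u+S^s=\R^{d-1}$. By analyticity, so does $e^{sE}$ for all small
$s\neq0$.}

\begin{proof}[Proof of Theorem A]
For $N,O,G,G'\in\BB$ with $G,G'\subset N$, consider these properties of
a vector field:
\begin{itemize}
\item[(a)] some hyperbolic closed orbit lies in $N$ and meets $O$;
\item[(b)] some future orbit starts in $O$, stays in $N$, and converges
to a hyperbolic closed orbit contained in $G$;
\item[(c)] there are hyperbolic closed orbits $\eta\subset G$ and
$\eta'\subset G'$ such that $W^u(\eta)$ and $W^s(\eta')$ meet
transversely along an orbit contained in $N$.
\end{itemize}
They are open, by continuity of finite arcs and of local invariant
manifolds. Let $\RR\subset\xis$ be a residual set on which $(*)$ holds
for these properties and on which the conclusion of
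Lemma~\ref{l.periods} holds.

Let $\Lambda$ be a non-trivial isolated transitive set of $X\in\RR$,
with isolating neighborhood $N\in\BB$. Let $\PP$ be the family of
hyperbolic closed orbits in $\Lambda$. We check the hypotheses of
Lemma~\ref{l.mixing}.

\medskip\noindent
\emph{Step 1. The union of $\PP$ is dense in $\Lambda$.}

Let $O\in\BB$ meet $\Lambda$, and take $q\in O$ on the orbit of $x$.
Apply Lemma~\ref{l.connect} with
$$
A=\{X^1(q)\},\qquad F=X^{[0,1]}(q).
$$
The new arc, together with $F$, forms a closed orbit in $N$ through $q$.
Make it hyperbolic. Then (a) holds for fields arbitrarily close to $X$,
hence for $X$. The closed orbit of $X$ so obtained lies in $N$, and thus
in $\Lambda$.

\medskip\noindent
\emph{Step 2. If $\gamma\in\PP$, the points of $W^s(\gamma)$ whose
future orbit stays in $N$ come arbitrarily close to every point of
$\Lambda$.}

Let $O\in\BB$ meet $\Lambda$, and take $p\in O$ on the orbit of $x$. By
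Lemma~\ref{l.exit}, choose $q\in W^s(\gamma)\cap\Lambda\setminus\gamma$.
The point $p$ is not on the orbit of $q$, since
$\omega(p)=\Lambda\neq\gamma$. So Lemma~\ref{l.connect} applies with
$$
A=\{p\},\qquad F=\{p\}\cup X^{[0,\infty)}(q)\cup\gamma.
$$
For the new field, the future orbit of $p$ stays in $N$ and converges to
$\gamma$. Thus $X$ satisfies (b), where $G\subset N$ is taken to be an
isolating neighborhood of $\gamma$. The only closed orbit of $X$ in $G$
is $\gamma$, and the claim follows.

\medskip\noindent
\emph{Step 3. If $\gamma,\gamma'\in\PP$ are distinct and
$\dim W^u(\gamma)\geq\dim W^u(\gamma')$, then an orbit in $\Lambda$
joins $\gamma$ to $\gamma'$.}

By Lemma~\ref{l.exit}, choose
$q\in W^u(\gamma)\cap\Lambda\setminus\gamma$. If $q\in W^s(\gamma')$ we
are done, so assume otherwise. Let $K\subset N$ be a compact isolating
neighborhood of $\gamma'$, and put
$$
A=\bigcap_{t\geq0}X^{-t}(K),\qquad
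F=A\cup X^{(-\infty,0]}(q)\cup\gamma.
$$
The set $A$ is compact and forward invariant, and the orbits that meet
it are exactly those in $W^s(\gamma')$. Hence the hypotheses of
Lemma~\ref{l.connect} hold for $-X$: (i) by Step~2 applied to $\gamma'$,
and (ii) because the orbit of $q$ misses $A$.

We get $Y$ arbitrarily close to $X$, equal to $X$ near $F$, with an arc
in $N$ from $q$ to $A$. The $Y$-orbit of $q$ lies in $N$ and joins
$\gamma$ to $\gamma'$. Since
$$
\dim W^u(\gamma)+\dim W^s(\gamma')\geq
\dim W^u(\gamma')+\dim W^s(\gamma')=d+1,
$$
we can make this connection transverse. Thus $X$ satisfies (c), where
$G,G'\subset N$ are taken to be isolating neighborhoods of $\gamma$,
$\gamma'$. So an $X$-orbit contained in $N$ joins $\gamma$ to $\gamma'$.
As $N$ is isolating, this orbit lies in $\Lambda$.

\medskip
Any two distinct members of $\PP$ satisfy the inequality of Step~3 in
one order or the other, and their period ratio is irrational by
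Lemma~\ref{l.periods}. By Step~1 and Lemma~\ref{l.mixing}, $\Lambda$ is
topologically mixing.
\end{proof}

\end{document}
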